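\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The conformal anomaly for fields of arbitrary spin on
$N$-dimensional hyperbolic and conformally flat orbifolds}

\vspace{6mm}
{\bf Abstract}
\end{center}

The integrated conformal anomaly is found in closed form on compact
hyperbolic orbifolds, and more generally on compact conformally flat
orbifolds, of any dimension $N$. The result holds for every elliptic
conformally covariant operator, or complex of such operators. It thus
covers fields of any spin and derivative order, with or without gauge
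symmetry. Each fixed-point set contributes its Euler characteristic
times one Taylor coefficient of an explicit function. For the conformal
scalar the signs of all these coefficients are determined.

\vspace{4mm}
\noindent PACS: 04.62.+v, 11.25.Hf, 02.40.-k

\newpage

The conformal anomaly \cite{Duff} governs the scale dependence of
one-loop partition functions. On singular spaces it also measures the
logarithmic divergences located at the singularities. These enter the
study of R\'enyi entropies \cite{BT} and of gauge theories on orbifolds
\cite{Warner}, and quotient singularities of higher codimension have
recently been introduced as conformal defects \cite{DKW}. The general
form of the anomaly is understood in all dimensions \cite{DS}, but its
coefficients are known for general $N$ only in special situations.

Following the calculation on spheres \cite{CT}, Bytsenko, Elizalde and
Odintsov \cite{BEO} obtained the anomaly of scalars and spinors on smooth
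compact quotients $\HH^N/\Gamma$ with $N$ even. They left open the case
in which $\Gamma$ has elliptic elements. Their result was extended to
rank one spaces and to $p$-forms \cite{BGW}, and the elliptic terms of
the Selberg trace formula have been studied for second order operators
\cite{ell}. On spheres, the anomaly is an integral of a Plancherel
polynomial for the conformal powers of the Laplace and Dirac operators
\cite{GJMS}, for Branson's operators on forms \cite{Dowker} and for
conformal higher spins \cite{CHS}. A calculation in anti-de Sitter space
gives such an integral for an arbitrary representation \cite{AdS}. The
closest results on singular spaces concern particular fields on
particular geometries. They include scalars, spinors and forms on lunes
and other spherical factors (see \cite{Dowker} and references therein),
higher spins on conically deformed $S^4$ and $S^6$ \cite{BT}, and spins
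up to one at the apex of $\mathbb{R}^4/\Gamma$ \cite{Warner}.

Here we solve the problem left open in \cite{BEO}, and at the same time
remove the restrictions on the spin, on the order of the operator, on
the parity of $N$ and on the constancy of the curvature. The singular
sets may have any codimension. The result is given by
Eqs.~(\ref{main}) and (\ref{coef}). We do not use the trace formula. We
first show that each fixed-point set contributes a multiple of its Euler
characteristic. We then find the multiple on the sphere, where conformal
covariance reduces it to a Riemann--Roch number of a complex quadric. To
our knowledge the formula is new in this generality. Its identity term
is the expression of \cite{AdS}, which is thereby derived from the
$N$-dimensional operators themselves.

Let $\widetilde X$ be a locally conformally flat Riemannian manifold of
dimension $N\ge3$, whose frames have structure group $G_N=SO(N)$,
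$O(N)$, $Spin(N)$ or $Pin(N)$. For constant curvature we also allow
$N=2$. Let $\Gamma$ be a discrete group acting properly, co-compactly
and isometrically on $\widetilde X$, with a lift to the frames, and put
$X=\widetilde X/\Gamma$. The group may contain rotations, reflections
and, as spinors require, finitely many elements which act trivially on
$\widetilde X$. Fields on $X$ are $\Gamma$-invariant fields on
$\widetilde X$, twisted by a finite-dimensional unitary representation
$\rho$ of $\Gamma$. A free conformal theory is described by a finite
complex
\begin{equation}
0\longrightarrow E_0\stackrel{D_0}{\longrightarrow}E_1
\stackrel{D_1}{\longrightarrow}E_2\longrightarrow\cdots\longrightarrow0 .
\label{cx}
\end{equation}
The bundle $E_i$ is associated with a finite-dimensional unitary
representation $\sigma_i$ of $G_N$, and the $\sigma_i$ are all tensorial
or all spinorial. The $D_i$ are universal polynomials in the covariant
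derivative and the curvature. On conformally flat metrics they satisfy,
in orthonormal frames,
\begin{equation}
D_i[e^{2\phi}g]=e^{-\Delta_{i+1}\phi}D_i[g]\,e^{\Delta_i\phi},
\qquad \Delta_i=\tfrac N2+\nu_i ,
\label{cov}
\end{equation}
and $D_i$ has order $r_i=\nu_{i+1}-\nu_i\ge1$. We assume ellipticity,
that is, exactness of the sequence of leading symbols. A single operator
is a complex with two terms. For instance, $\nu_1=-\nu_0$ equals $1$ for
the conformal Laplacian, $k$ for its $k$-th conformal power and $1/2$
for the Dirac operator. Gauge theories give longer complexes, the detour
complexes of \cite{BG}.

Put $A_i=D_i^*D_i$ and $A_i'=D_iD_i^*$. Choose a common multiple $L$ of
the $r_i$ and let $e_i=L/r_i$. The operators
$\Box_i=A_i^{e_i}+(A'_{i-1})^{e_{i-1}}$ are elliptic and nonnegative. If
$B_i$ is the constant term of $\Tr e^{-t\Box_i}$ as $t\to0$, the Hodge
decomposition gives
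$B_i=\zeta(0|A_i)+\zeta(0|A_{i-1})+\dim\ker\Box_i$, where zero modes are
omitted from the $\zeta$-functions. The integrated anomaly is
\begin{equation}
\cA=-\sum_i(-1)^i\nu_iB_i
=\sum_i(-1)^ir_i\,\zeta(0|A_i)-\sum_i(-1)^i\nu_i\dim\ker\Box_i .
\label{def}
\end{equation}
The first sum on the right is $-\partial W/\partial\phi$ for constant
$\phi$, where $W=\frac12\sum(-1)^i\ln\det'A_i$ is the logarithm of the
torsion of the complex \cite{torsion}. The second sum restores the zero
modes. In the normalization of \cite{BEO}, $\int\langle T^\mu_\mu\rangle$
is $\cA/2$ for a real conformal scalar and $-\cA$ for a Dirac spinor.

For an isometry $\gamma$ of a closed manifold and a smooth function
$\phi$, the trace $\Tr(\gamma\phi e^{-t\Box_i})$ has an expansion in
pure powers of $t$. The coefficients are integrals of local densities
over the fixed-point set \cite{Gilkey}. Since the parametrix is local,
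the same densities give the expansion on an orbifold \cite{orb}. Hence
\begin{equation}
\cA=\sum_{\{\gamma\}}\tr\rho(\gamma)\sum_F\int_F\beta .
\label{loc}
\end{equation}
Here $\{\gamma\}$ runs over the conjugacy classes having fixed points,
and $F$ over the components of $\widetilde X^\gamma/Z_\gamma$, with
$Z_\gamma$ the centralizer. We write $m=\dim F$, and identify $\gamma$
with the element of $G_N$ by which it acts at a fixed point. Integrals
over $F$ are divided by the order of the generic stabilizer in
$Z_\gamma$. Correspondingly, $\chi(F)$ is the orbifold Euler
characteristic, in which each cell is weighted by the inverse order of
its stabilizer. In normal coordinates and radial gauge $\gamma$ acts by
constant matrices. The parametrix therefore makes $\beta$ a universal
polynomial of weight $m$ in the curvature and its derivatives, with
coefficients depending equivariantly on $\gamma$. At an isolated fixed
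point only the leading symbol contributes, and \cite{Gilkey}
\begin{equation}
\beta=-\sum_i(-1)^i\nu_i\,\frac{\tr\sigma_i(\gamma)}{\det(1-\gamma)}
\qquad(m=0).
\label{point}
\end{equation}

Let $\cA_S(\gamma)$ be the quantity (\ref{def}) on the round sphere
$S^N=G_{N+1}/G_N$, with $\gamma\in G_N$ inserted in all traces. We claim
that, for $m>0$,
\begin{equation}
\int_F\beta=\tfrac12\cA_S(\gamma)\,\chi(F)\quad(m\ \mbox{even}),
\qquad \int_F\beta=0\quad(m\ \mbox{odd}).
\label{euler}
\end{equation}
If the curvature is a constant $\kappa$, this is immediate. The weight
forces $\beta$ to be a multiple of $\kappa^{m/2}$ for even $m$ and zero
for odd $m$. The Gauss--Bonnet theorem for orbifolds \cite{Satake} and
$\chi(S^m)=2$ then give (\ref{euler}).

For a general conformally flat metric we first adapt the conformal index
argument of Branson and {\O}rsted \cite{BO}. Vary the metric of the
sphere within its conformal class by a $\gamma$-invariant function
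$\phi$. After the $L^2$ spaces are identified, (\ref{cov}) gives
$\delta D_i=\nu_iD_i\phi-\nu_{i+1}\phi D_i$. Set
\[
U_i=\Tr(\gamma\phi A_i^{e_i}e^{-t\Box_i}),\qquad
V_i=\Tr\big(\gamma\phi(A'_{i-1})^{e_{i-1}}e^{-t\Box_i}\big),
\]
and $J_i=e_i(\nu_iU_i-\nu_{i+1}V_{i+1})$. Cyclicity of the trace and
$D_i\Box_i=\Box_{i+1}D_i$ give
$\delta\Tr(\gamma e^{-t\Box_i})=-2t(J_i+J_{i-1})$. Since $r_ie_i=L$,
\begin{align}
-\delta\sum_i(-1)^i\nu_i\Tr(\gamma e^{-t\Box_i})
&=-2Lt\sum_i(-1)^i\nu_i(U_i+V_i)\nonumber\\
&=2Lt\,\partial_t\sum_i(-1)^i\nu_i\Tr(\gamma\phi e^{-t\Box_i}).
\label{var}
\end{align}
The last expression has no constant term, so $\int\beta$ is conformally
invariant on the sphere.

Near a fixed point in $\widetilde X$, Liouville's theorem provides
conformal coordinates $(z,y)\in\mathbb{R}^m\times\mathbb{R}^{N-m}$ in
which $\gamma$ is an orthogonal transformation of $y$. A small invariant
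neighbourhood therefore embeds, isometrically and equivariantly, in a
conformally rescaled sphere. By (\ref{var}), the first variation of
$\int\beta$ vanishes for invariant rescalings supported in such a
neighbourhood. A partition of unity shows that $\int_F\beta$ is
unchanged by any $Z_\gamma$-invariant rescaling defined near the fixed
set.

We use this freedom to eliminate normal derivatives. For $m=1$ the
density has weight one and vanishes, so let $2\le m<N$. The metric
$|y|^{-2}(dz^2+dy^2)$ is that of $\HH^{m+1}\times S^{N-m-1}$. It does not
depend on the coordinates, because the transition maps are M\"obius
transformations preserving $y=0$. Let $\bar g$ be the metric induced by
$g$ on $y=0$, and let $u=|y|e^\psi$ be the geodesic defining function of
$\HH^{m+1}$ determined by $\bar g$. It is unique, and $\psi$ is even in
$|y|$ and hence smooth. Multiplying the product metric by $u^2$ gives a
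smooth metric in the conformal class, which is canonical and therefore
$Z_\gamma$-invariant. By the normal form of hyperbolic metrics
\cite{FG}, in suitable coordinates it is
\begin{equation}
dy^2+\bar g\,\big(1-\tfrac12|y|^2P\big)^2 .
\label{nf}
\end{equation}
Here $P$ is the Schouten tensor of $\bar g$ if $m\ge3$. If $m=2$ it is a
symmetric tensor whose trace is the Gauss curvature. For $m=N$ no
rescaling is needed, and $P$ is the Schouten tensor of $g$.

In this metric $\beta$ is a polynomial in the tensors $\bar\nabla^kP$.
It is invariant under rotations of the fixed directions, since they
commute with $\gamma$. Having weight $m$, each monomial carries exactly
$m$ indices. An $\epsilon$-tensor would have to absorb all of them, and
would give zero because $P$ is symmetric. Thus $\beta$ is a sum of
metric contractions. It vanishes for odd $m$ and is a multiple of the
Gauss curvature for $m=2$.

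For even $m\ge4$, $\beta$ is a local invariant of the conformally flat
metric $\bar g$. Every conformally flat metric on the torus $T^m$ is
conformal to a flat one \cite{Kuiper}. The invariance just proved,
applied to $T^m\times\mathbb{R}^{N-m}$, then gives $\int_{T^m}\beta=0$.
A theorem of Branson, Gilkey and Pohjanpelto \cite{BGP} states that a
local invariant whose integral vanishes for all conformally flat metrics
on $T^m$ is a constant multiple of the Euler integrand plus the
divergence of an invariantly defined one-form. So $\int_F\beta$ is a
universal multiple of $\chi(F)$. Evaluating the multiple on the sphere
completes the proof of (\ref{euler}).

It remains to calculate $\cA_S(\gamma)$ for even $m>0$. Consider one
bundle $E$, with representation $\sigma$. A component of $\sigma$ with
highest weight $(s_1,s_2,\ldots)$ gives rise, on $S^N$, to the
representations $\alpha$ of $Spin(N+1)$ with
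$\alpha_1\ge s_1\ge\alpha_2\ge s_2\ge\cdots$, each of them once
\cite{rep}. (The last entry of the chain is taken in absolute value.)
Let $\cH_l$ be the space of modes with $\alpha_1=l$, and put
\[
\cV_l=\bigoplus_{l'\le l}\cH_{l'},\qquad x=l+\tfrac{N-1}2 .
\]
These spaces are $G_{N+1}$-invariant. The label $l$ is an integer for
tensors and half an odd integer for spinors.

The sphere is the set of real points of the quadric
$Q^N=\{Z_0^2=Z_1^2+\cdots+Z_{N+1}^2\}\subset\mathbb{CP}^{N+1}$, which is
homogeneous under $G_{N+2}$. The pair $(l,\sigma)$ defines a homogeneous
holomorphic bundle $\cE(l)$ on $Q^N$. It satisfies
$\cE(l+1)=\cE(l)\otimes\cO(1)$ and restricts to $E$ on the sphere, where
we set $Z_0=1$. For large $l$, the Borel--Weil--Bott theorem \cite{rep}
says that $\cE(l)$ has no higher cohomology, and that its sections form
the representations of $Spin(N+2)$ with highest weights
$(l,s_1,s_2,\ldots)$, up to duality. By the branching rule these contain
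exactly the above $\alpha$ with $\alpha_1\le l$. Restriction to the
sphere is injective, and so
\begin{equation}
\cV_l=H^0(Q^N,\cE(l))
\label{bw}
\end{equation}
as representations of $G_{N+1}$. Multiplication
$H^0(\cO(1))\otimes H^0(\cE(l))\to H^0(\cE(l+1))$ is onto, because for
irreducible $\sigma$ it is nonzero and its target is irreducible. Let
$Z_a^+:\cH_l\to\cH_{l+1}$ be multiplication by $Z_a$ followed by
projection. For large $l_0$, these commuting operators make
$\bigoplus_{l\ge l_0}\cH_l$ a graded module over
$\mathbb{C}[Z_1,\ldots,Z_{N+1}]$, generated by $\cH_{l_0}$.

The dependence of the eigenvalues on $l$ now follows by the spectrum
generating method of \cite{BOO}. The vector field
$\xi_a=\operatorname{grad}Z_a$ is conformal, and it acts on fields of
dimension $\Delta$ by $\nabla_{\xi_a}-\Delta Z_a$. We have
$[\nabla^*\nabla,Z_a]=NZ_a-2\nabla_{\xi_a}$. Up to a bundle endomorphism,
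$\nabla^*\nabla$ is the Casimir operator of $Spin(N+1)$. The map $Z_a^+$
raises $\alpha_1$ by one and leaves the other entries unchanged, so it
increases the Casimir by $2l+N$. The raising part of $\nabla_{\xi_a}$ is
therefore $-lZ_a^+$, and that of the conformal generator is
$-(l+\Delta)Z_a^+$. The adjoint $D_i^*$ is covariant from dimension
$N-\Delta_{i+1}$ to dimension $N-\Delta_i$. On $\cH_l$ we thus have
\begin{align*}
(x+\tfrac12+\nu_i)\,D_iZ_a^+&=(x+\tfrac12+\nu_{i+1})\,Z_a^+D_i,\\
(x+\tfrac12-\nu_{i+1})\,D_i^*Z_a^+&=(x+\tfrac12-\nu_i)\,Z_a^+D_i^* .
\end{align*}
Combining the two relations, we obtain
\begin{equation}
A_iZ_a^+=\frac{f_i(x+1)}{f_i(x)}\,Z_a^+A_i,\qquad
f_i(x)=\prod_{j=0}^{r_i-1}(x^2-b_j^2),\quad b_j=\nu_i+j+\tfrac12 .
\label{spec}
\end{equation}
Hence, for large $l_0$, $A_i/f_i(x)$ is an endomorphism of our module.
It has finitely many eigenvalues $c\ge0$, and each eigenspace is a
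$\gamma$-invariant, finitely generated graded submodule. By the
Hilbert--Serre theorem, the trace $t_c(l)$ of $\gamma$ on its part of
degree $l$ is, for large $l$, a finite sum of polynomials in $l$
multiplied by powers $\mu^{l-l_0}$ of roots of unity.

Fix $c>0$. The function $\Theta(\tau)=\sum_lt_c(l)e^{-\tau x}$ has a
Laurent expansion $\sum_k\theta_k\tau^k$ at the origin. By a Mellin
transform, $\sum_lt_c(l)x^{-z}$ equals $\theta_0$ at $z=0$. Its only
singularities are simple poles at $z=k\ge1$, with residues
$\theta_{-k}/(k-1)!$. In $\zeta_c(z)=\sum_lt_c(l)[cf_i(x)]^{-z}$ we
expand
\[
f_i(x)^{-z}=x^{-2r_iz}\Big[1+z\sum_j\sum_{k\ge1}
\frac{b_j^{2k}}{k}\,x^{-2k}+O(z^2)\Big].
\]
Only finitely many terms meet a pole at $z=0$, and they give
\begin{equation}
r_i\,\zeta_c(0)=r_i\theta_0+\sum_j\sum_{k\ge1}
\frac{b_j^{2k}\theta_{-2k}}{(2k)!}
=\sum_j\CT\,[\cosh(b_j\tau)\,\Theta(\tau)],
\label{zeta}
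\end{equation}
where $\CT$ denotes the constant term. The unknown number $c$ has
dropped out. As in \cite{Dowker}, the sum over $j$ telescopes:
\[
\sum_j\cosh(b_j\tau)=S_{\nu_{i+1}}(\tau)-S_{\nu_i}(\tau),\qquad
S_\nu(\tau)=\frac{\sinh\nu\tau}{2\sinh(\tau/2)} .
\]

We sum (\ref{zeta}) over $c>0$ and add the finitely many nonzero modes
with $l<l_0$. Each of their eigenspaces contributes $r_i$ times the
trace of $\gamma$ to both sides, since $S_\nu(0)=\nu$. The result is
\[
r_i\,\zeta(0|A_i)=\CT\,[(S_{\nu_{i+1}}-S_{\nu_i})\,\Theta_i'],
\]
where $\Theta'_i$ is the trace of $\gamma e^{-\tau x}$ on
$(\ker D_i)^\perp$. By the Hodge decomposition, the trace $\Theta_i$ of
$\gamma e^{-\tau x}$ on all modes of $E_i$ is
$\Theta_i'+\Theta_{i-1}'$ plus the trace on $\ker\Box_i$. Substitution
into (\ref{def}) gives
\begin{equation}
\cA_S(\gamma)=-\sum_i(-1)^i\,\CT\,[S_{\nu_i}\Theta_i] .
\label{sph}
\end{equation}
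This no longer refers to the operators $D_i$. Moreover,
\[
\frac{\Theta_i(\tau)}{2\sinh(\tau/2)}
=\sum_l\tr(\gamma|\cV_l)\,e^{-\tau\lambda},\qquad\lambda=l+\tfrac N2,
\]
and only the polar part of this series contributes to (\ref{sph}). Let
$\Pi_i(\lambda)$ be the non-oscillating ($\mu=1$) polynomial part of
$\tr(\gamma|\cV_l)$. The oscillating parts give no pole at $\tau=0$,
while a monomial $\lambda^k$ gives $k!/\tau^{k+1}$. Therefore
\begin{equation}
\cA_S(\gamma)=-\frac12\sum_i(-1)^i\int_{-\nu_i}^{\nu_i}
\Pi_i(\lambda)\,d\lambda .
\label{int}
\end{equation}

To find $\Pi$ we apply the holomorphic Lefschetz formula \cite{AS} to
(\ref{bw}). It expresses $\tr(\gamma|\cV_l)$ as the sum, over the fixed
components in $Q^N$, of the integrals of
$\mathrm{ch}_\gamma(\cE(l))\,\mathrm{Td}/
\mathrm{ch}_\gamma(\Lambda_{-1}{\cal N}^*)$, where $\cal N$ is the normal
bundle. The components lie in the eigenspaces of $\gamma$ on
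$\mathbb{C}^{N+2}$. An eigenvalue $\mu$ produces a factor $\mu^{-l}$, so
only the eigenvalue 1 contributes to $\Pi$. Its component is the quadric
$Q^m$, with ${\cal N}=\cO(1)\otimes\mathbb{C}^{N-m}$. Let $h$ be the
hyperplane class and put $v=2\sinh(h/2)$. Then $\int_{Q^m}h^m=2$ and
\begin{gather*}
\mathrm{Td}(Q^m)=e^{mh/2}\,\frac{h^{m+1}\sinh h}{v^{m+2}},\qquad
\mathrm{ch}_\gamma(\cE(l))=e^{lh}\tr\sigma(\gamma e^Y),\\
\mathrm{ch}_\gamma(\Lambda_{-1}{\cal N}^*)=e^{-(N-m)h/2}
\prod_\theta\big(v^2+4\sin^2\tfrac\theta2\big)^{1/2}.
\end{gather*}
The product runs over all $N-m$ eigenvalues $e^{i\theta}\ne1$ of
$\gamma$. The matrix $Y$ is $i/2\pi$ times the curvature of the
tautological $SO(m)$ bundle on $Q^m$.

The sum of this bundle and the real plane bundle underlying $\cO(1)$ is
trivial. In cohomology, therefore, $\tr Y^{2k}=-2h^{2k}$ and
$h\,\mathrm{Pf}\,Y=0$. The $SO(m)$-invariant series
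$\tr\sigma(\gamma e^Y)$ is a series in the $\tr Y^{2k}$, plus
$\mathrm{Pf}\,Y$ times another such series. The Pfaffian has degree
$m/2<m$, so in the integral it is multiplied by a positive power of $h$
and drops out. This leads us to define
\begin{equation}
\hat\sigma(\gamma,h)=\tr\sigma(\gamma e^Y)
\Big|_{\mbox{\scriptsize Pfaffian part omitted},\ \
\tr Y^{2k}\to-2h^{2k}},\qquad Y\in\mathfrak{so}(m).
\label{hat}
\end{equation}
It is an even series in $h$, unambiguous through order $h^m$, which is
all we need. For $m=0$ we put $\hat\sigma=\tr\sigma(\gamma)$. The
integral over $Q^m$ is now a residue at $h=0$. Since
$\sinh h\,dh=v\,dv$, it equals
\[
\Pi(\lambda)=2\,[v^m]\ e^{\lambda h}\,\hat\sigma(\gamma,h)
\prod_\theta\big(v^2+4\sin^2\tfrac\theta2\big)^{-1/2},
\]
where $[v^m]$ extracts the coefficient of $v^m$.

Combining this with (\ref{loc}), (\ref{euler}) and (\ref{int}), we
arrive at our main result. For every elliptic complex (\ref{cx}) on
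every compact conformally flat orbifold $X=\widetilde X/\Gamma$,
\begin{equation}
\boxed{\ \cA=\sum_{\{\gamma\}}\tr\rho(\gamma)\sum_F\chi(F)
\sum_i(-1)^{i+1}a(\sigma_i,\nu_i;\gamma)\ }
\label{main}
\end{equation}
with
\begin{equation}
\boxed{\ a(\sigma,\nu;\gamma)=[v^m]\ \frac{\sinh\nu h}{h}\,
\hat\sigma(\gamma,h)\prod_\theta
\big(v^2+4\sin^2\tfrac\theta2\big)^{-1/2},\quad v=2\sinh\frac h2 .\ }
\label{coef}
\end{equation}
The derivation of (\ref{coef}) assumed $m$ even and positive, but the
formula covers the other cases too. It reduces to (\ref{point}) for
$m=0$, and it vanishes for odd $m$ because the function is even in $v$.
Like an index, the anomaly depends only on the bundles, their weights
and the topology of the fixed-point sets.

The functions $\hat\sigma$ are easily written down. The substitution
(\ref{hat}) replaces $\tr(\gamma e^Y)^k$ by $\tr\gamma^k+2-2\cosh kh$.
For any tensor representation of $O(N)$, it thus amounts to multiplying
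$\det(1-q\gamma)$ by $(1-q)^2/(1-2q\cosh h+q^2)$ in the usual character
formulas. For symmetric traceless tensors of rank $s$, and for the Dirac
spinor $S$, we get
\begin{equation}
\sum_sq^s\hat\sigma_{(s)}=\frac{1-q^2}{\det(1-q\gamma)}
\Big[1-\frac{q\,v^2}{(1-q)^2}\Big],\qquad
\hat S=\frac{\tr S(\gamma)}{\cosh(h/2)} .
\label{chars}
\end{equation}
The two terms of the first expression resemble the bulk and edge
characters of \cite{ADLS}. For $\gamma=1$ and even $N$, Eq.~(\ref{bw})
shows that $\Pi$ is the Weyl dimension polynomial of $Spin(N+2)$. Then
$a=\frac12\int_0^\nu\dim(\lambda-\frac N2,\sigma)\,d\lambda$, which is
the integral found in \cite{GJMS,Dowker,CHS,AdS}.

On spaces of constant curvature $\kappa=\pm1$ we can also include a
mass. Consider $-\nabla^2+\kappa[(N-1)^2/4-b^2]$ on scalars, and the
squared Dirac operator minus $\kappa b^2$ on spinors. For $\kappa=-1$
these are the massive scalar and spinor operators of \cite{BEO}. The
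densities are still multiples of $\kappa^{m/2}$, and the eigenvalues on
the sphere are $x^2-b^2$. Eq.~(\ref{zeta}) applies with a single factor,
and $\cosh b\tau=S_{b+1/2}-S_{b-1/2}$. The constant term of the heat
trace is therefore
\begin{equation}
B=\sum_{\{\gamma\}}\tr\rho(\gamma)\sum_F\chi(F)
\big[a(\sigma,b+\tfrac12;\gamma)-a(\sigma,b-\tfrac12;\gamma)\big].
\label{mass}
\end{equation}
This supplies all the elliptic terms missing from the scalar and spinor
formulas of \cite{BEO}. For a massless spinor the bracket is simply
$\tr S(\gamma)\,\CT\,[1/\det(e^{h/2}-e^{-h/2}\gamma)]$.

Let us now examine the conformal scalar, for which
$B=\sum\tr\rho(\gamma)\chi(F)\,a(\gamma)$ with
$a(\gamma)=a(1,1;\gamma)$. We use the expansion
\[
\cosh\lambda h=\sum_{j\ge0}\frac{v^{2j}}{(2j)!}
\prod_{k=0}^{j-1}(\lambda^2-k^2).
\]
With $w=-v^2/4$, integration over $0<\lambda<1$ gives
\begin{equation}
\frac{\sinh h}h=1-\sum_{j\ge1}c_jw^j
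=1-\tfrac23w-\tfrac4{45}w^2-\tfrac8{189}w^3-\tfrac{368}{14175}w^4
-\tfrac{8416}{467775}w^5-\cdots
\label{cj}
\end{equation}
All $c_j$ are positive. Their sum is 1, because the left side tends to
zero as $w\to1$, that is, as $h\to i\pi$.

Suppose that $N-m\ge2$. Then $\gamma$ has either a pair of complex
eigenvalues or two eigenvalues $-1$. The product in (\ref{coef})
contains a factor $(1-w/\eta)^{-1}$ with $0<\eta\le1$, and its other
factors have nonnegative coefficients in $w$. The coefficient of $w^k$
in $(1-\sum c_jw^j)/(1-w/\eta)$ is
$\eta^{-k}(1-\sum_{j\le k}c_j\eta^j)$, which is positive. For $N=m$ the
sign is read off from (\ref{cj}). For $N-m=1$ the function in
(\ref{coef}) is $\int_0^{1/2}\cosh\lambda h\,d\lambda$, whose
coefficients have the same signs as those of (\ref{cj}). Thus, for even
$m$,
\begin{equation}
(-1)^{m/2}a(\gamma)>0\quad\mbox{if }N-m\ge2,\qquad
(-1)^{m/2}a(\gamma)<0\quad\mbox{if }N-m\le1 .
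\label{sign}
\end{equation}
On a hyperbolic orbifold $\chi(F)$ has the sign $(-1)^{m/2}$. For
trivial $\rho$, the bulk and the mirrors therefore contribute negatively
whenever they are even-dimensional. Every even-dimensional fixed set of
codimension two or more contributes positively.

Table 1 lists $a(\gamma)$ when $\gamma$ reverses all the normal
directions. The entries with $m=N$, multiplied by
$2(-1)^{N/2}/\mathrm{vol}(S^N)$, give the hyperbolic values tabulated in
\cite{BEO}, except that the denominator 560880 printed there for $N=10$
should read 506880. As an example, take the reflection group of the
right-angled 120-cell in $\HH^4$. Trivial $\rho$ and $\rho=\det$
correspond to Neumann and Dirichlet conditions. The even-dimensional
strata are the interior, with $\chi=17/2$, the 720 pentagons, each with
$\chi=-1/16$, and the 600 vertices, each with $\chi=1/16$. For either
condition,
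\[
B=-\frac{17}{360}+\frac{15}{16}+\frac{75}{32}=\frac{4657}{1440},
\]
so the singular terms reverse the sign of the anomaly.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$N$&$m=0$&$m=2$&$m=4$&$m=6$&$m=8$&$m=10$\\ \hline\hline
3&$\frac18$&$\frac1{48}$&&&&\\ \hline
4&$\frac1{16}$&$-\frac1{48}$&$-\frac1{180}$&&&\\ \hline
5&$\frac1{32}$&$-\frac5{192}$&$-\frac{17}{11520}$&&&\\ \hline
6&$\frac1{64}$&$-\frac1{48}$&$\frac{11}{2880}$&$\frac1{1512}$&&\\ \hline
8&$\frac1{256}$&$-\frac7{768}$&$\frac{71}{11520}$&$-\frac{191}{241920}$
 &$-\frac{23}{226800}$&\\ \hline
10&$\frac1{1024}$&$-\frac5{1536}$&$\frac{11}{2880}$&$-\frac{841}{483840}$
 &$\frac{2497}{14515200}$&$\frac{263}{14968800}$\\ \hline
\end{tabular}
\caption{\small Anomaly of the conformal scalar per unit Euler
characteristic of an $m$-dimensional fixed set, for $\gamma=-1$ on the
normal space. The entries with $m=N$ are the smooth case.}
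\end{table}

Gauge fields need no separate treatment. In four dimensions the Maxwell
field ($s=1$) and the Weyl graviton ($s=2$) correspond to complexes with
representations $\sigma_{(s-1)},\sigma_{(s)},\sigma_{(s)},\sigma_{(s-1)}$
and weights $\nu_i=-s-1,-s,s,s+1$ \cite{BG}. Their anomaly
$\int\langle T^\mu_\mu\rangle=-\cA/2$ has the coefficients
$a(\sigma_{(s)},s;\gamma)-a(\sigma_{(s-1)},s+1;\gamma)$. For $\gamma=1$
these are the familiar values $-31/90$ and $-87/10$. For a rotation by
$\theta$ about a surface, with $\omega=4\sin^2(\theta/2)$,
Eqs.~(\ref{coef}) and (\ref{chars}) give
\[
-\frac2{\omega^2}-\frac2{3\omega}-\frac16\quad(s=1),\qquad
-\frac6{\omega^2}-\frac6\omega-\frac72+\frac{4\omega}3\quad(s=2).
\]
Summing over the rotations of $S^4/\mathbb{Z}_n$, $n\ge2$, we obtain
\[
-\frac{n^3}{180}-\frac n6-\frac13-\frac{11}{60n}\quad(s=1),\qquad
-\frac{n^3}{60}-\frac{7n}6-\frac53-\frac{553}{60n}\quad(s=2).
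\]
The first expression agrees with the mode sum of \cite{BT}. The
spin-two formula of that paper is derived for $1\le n<2$, where the
spectrum is different, and so does not describe these orbifolds. It has
the same $n^3$ and $1/n$ terms as ours. At an isolated fixed point the
Maxwell coefficient is $(\tr\gamma-2)/\det(1-\gamma)$, which agrees with
\cite{Warner} up to the overall sign convention.

To summarize, Eqs.~(\ref{main}) and (\ref{coef}) give the integrated
anomaly of any elliptic conformally covariant complex on any compact
conformally flat orbifold $\widetilde X/\Gamma$. Together with
(\ref{mass}), they settle the orbifold problem raised in \cite{BEO}. The
factor $(-1)^{N/2}$ which relates smooth hyperbolic and spherical spaces
becomes a separate factor $(-1)^{m/2}$ for each fixed-point set, and the
anomaly need not vanish in odd dimensions. We have not determined the
total derivative terms of the local anomaly, nor the terms involving the
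Weyl tensor, which vanish on our backgrounds. Quotients with cusps also
lie outside the present argument.

\end{document}
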